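\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ai}{\mathcal A}
\newcommand{\Gi}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\di}{\mathrm d}

\begin{document}

\title{The scaling window of random quantified Boolean formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Two players assign values to Boolean variables in a prescribed order, and one
of them tries to satisfy a conjunction of independent random clauses. This game
describes random quantified Boolean formulas, in the standard models of Gent and
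Walsh and of Chen and Interian. If all variables belong to the satisfying player,
it reduces to random $k$-SAT, for which Friedgut (1999) proved a sharp threshold
and whose scaling window was determined in 2026. We prove that when each clause
has a fixed number $k\geq3$ of existential literals, the threshold is sharp for
every order of the quantifiers, with any number of alternations. We also show
that the scaling window has width of order exactly $\sqrt n$, where $n$ is the
order of the number of existential variables. In the presence of an opponent, the
arguments for $k$-SAT, which rest on a single set of solutions, are no longer
available. We replace them by an identification of variables that respects the
order of play. Convergence of the critical clause density remains open.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Main results}\label{S:main}

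Two players, Eve and Adam, give values to a finite list of Boolean variables, one
variable after the other in a fixed order. Each variable belongs to one of the
players, and both see all earlier moves. Eve's variables are called
\emph{existential} and Adam's \emph{universal}. The order of the variables
together with their owners is the \emph{prefix}. Before the game starts, the
players are shown a conjunction of clauses $F$, and Eve wins if the final
assignment satisfies $F$. We call $F$ \emph{true} if Eve has a winning strategy
and \emph{false} otherwise. This is the usual truth value of the quantified
Boolean formula with the given prefix and matrix $F$.

We choose the clauses at random. Fix integers $3\leq k\leq h$ and $L\geq1$. Let
$X_1,\ldots,X_k$ be sets of existential variables, called \emph{classes}, and put
$X:=X_1\cup\cdots\cup X_k$. We assume that
\begin{itemize}
\item[(i)] any two classes are equal or disjoint, and each has at least $n$
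elements,
\item[(ii)] there are at most $Ln$ existential variables altogether.
\end{itemize}
A random clause has the form $\ell_1\vee\cdots\vee\ell_k\vee z$. Its $i$-th
\emph{slot} holds a literal $\ell_i$ on a variable from $X_i$, and these $k$
variables are chosen uniformly, subject to being distinct. Its \emph{tail} $z$ is
a disjunction of at most $h-k$ literals on distinct variables outside $X$. The
variables of the tail are chosen independently of the slots, according to an
arbitrary law. All signs are independent and fair. Nothing is assumed about the
prefix or about the number of universal variables.

Two cases have been widely used to generate test instances. In model~B of Gent
and Walsh \cite{GW99}, each clause takes $k$ literals from the set of all
existential variables and a fixed number from the set of all universal ones. Here
the players may alternate as often as we like, for example after every move. In
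the model of Chen and Interian \cite{CI05}, the prefix consists of a fixed number
of blocks of comparable sizes, and each clause takes a prescribed number of
literals from each block. Here the classes are the existential blocks. Our
assumptions cover both models whenever a clause has at least three existential
literals.

Let $\ga_1,\ga_2,\ldots$ be i.i.d.\ random clauses, let
$F_m:=\ga_1\wedge\cdots\wedge\ga_m$, and set
\[
T:=\min\{m:F_m\text{ is false}\}.
\]
Then $\P[T>m]$ is the probability that Eve has a winning strategy in the game
with $m$ clauses. Throughout, $c$ and $C$ denote positive constants that depend
only on $h$ and $L$ and may change from line to line, and $n$ is larger than such
a constant. In particular, all our estimates are uniform in the prefix.

\begin{theorem}[Sharp threshold]\label{T:sharp}
One has $cn\leq\E[T]\leq Cn$ and $\E\big|T-\E[T]\big|\leq C\sqrt n$. Moreover,
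\begin{equation}\label{tail}
\P\big[|T-\E[T]|>x\sqrt n\big]\leq Ce^{-cx}+\frac{C}{\sqrt n}\qquad(x\geq0).
\end{equation}
\end{theorem}

Thus, for each $\eps>0$, Eve wins with high probability if there are at most
$(1-\eps)\E[T]$ clauses, and Adam does if there are at least $(1+\eps)\E[T]$.
The scale $\sqrt n$ cannot be improved, because of the following bound.

\begin{proposition}[No large atoms]\label{P:atom}
One has $\P[T=m]\leq C/\sqrt n$ for all $m$.
\end{proposition}

For $0<\eps<1/2$, let $W(\eps)$ be the width of the \emph{scaling window}, that
is, the number of $m$ for which $\eps\leq\P[T>m]\leq1-\eps$.
Theorem~\ref{T:sharp} and Proposition~\ref{P:atom} show that for fixed $\eps$ and
large $n$,
\[
c(1-2\eps)\sqrt n\leq W(\eps)\leq C\log(2/\eps)\sqrt n.
\]
The assumption $k\geq3$ is needed, since already for random 2-SAT the window has
width of order $n^{2/3}$ \cite{BB+01}. If there is only one class, we can also
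determine the order of the variance.

\begin{theorem}[Linear variance]\label{T:var}
If $X_1=\cdots=X_k$, then $cn\leq\Var(T)\leq Cn$.
\end{theorem}

This applies to model~B. Since the tail may contain existential literals, it also
applies to each Chen--Interian model in which some existential block contributes
at least three literals. We do not prove that $\E[T]/n$ converges.

In Subsection~\ref{S:fatal} we explain what changes when Adam enters the game and
state the estimate on which both theorems rest. Earlier work is reviewed in
Subsection~\ref{S:disc}. Section~\ref{S:proofs} contains all proofs.

\subsection{Strategies and fatal clauses}\label{S:fatal}

A strategy for Eve assigns to each existential variable $v$ a Boolean function
$s_v$ of the universal variables that are played before $v$. It is winning if the
resulting assignment satisfies $F$ for all values of the universal variables. Two
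consequences of this description will be used. First, if $F$ is true and $F$
logically implies $F'$, then $F'$ is true. Second, if $v$ and $w$ are existential
and $v$ is played before $w$, then $s_v$ and $\neg s_v$ are admissible choices
for $s_w$.

Call a clause or a literal $\ga$ \emph{fatal} for $F$ if $F$ is true and
$F\wedge\ga$ is false. Let $\nu$ be the law of a random clause, and define
\[
q(F):=\nu\big(\{\ga:\ga\text{ is fatal for }F\}\big),\qquad
u(F):=\frac{\#\{\text{literals on $X$ that are fatal for }F\}}{2|X|}.
\]
Both vanish when $F$ is false.

A literal implies each clause in which it occurs, so all literals of a fatal
clause are fatal. In ordinary satisfiability the converse holds too: a clause is
fatal precisely when each of its literals fails in every solution. Many fatal
literals then automatically give many fatal clauses. With an opponent this breaks
down. For the formula
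\[
\forall y\,\exists x_1\,\exists x_2\quad(y\vee\neg x_1)\wedge(\neg y\vee\neg x_2),
\]
both $x_1$ and $x_2$ are fatal, but $x_1\vee x_2$ is not. The reason is that Adam
needs different moves against the two literals.

We will show that a converse survives on average. Let $(N_t)_{t\geq0}$ be a rate
one Poisson process, independent of the clauses, and put
\[
\Phi_t:=F_{N_t},\qquad p(t):=\P[\Phi_t\text{ is true}],\qquad\La:=2^h(L+1).
\]
Then
\begin{equation}\label{russo}
-p'(t)=\E\big[q(\Phi_t)\big].
\end{equation}
Set $\eps_n:=n^{-3/2}$ if $X_1=\cdots=X_k$, and $\eps_n:=n^{-1}$ otherwise.

\begin{proposition}[Comparison of literals and clauses]\label{P:comp}
For all $0<t\leq\La n$,
\[
\E\big[u(\Phi_t)^{3/2}\big]\leq C\,\E\big[q(\Phi_t)\big]+C\eps_n.
\]
\end{proposition}

The idea is as follows. To make a given literal true, Eve must satisfy the
clauses on its variable by other means. Each of them has two more existential
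literals, and she can satisfy it by playing the later one as the negation of the
earlier one. This amounts to identifying two variables. What remains is an
ordinary formula in which a few variables occur more often than before, and its
law has a controlled density with respect to that of $\Phi_t$. So a fatal literal
for one formula produces a fatal clause for a nearby formula. Since
$\sqrt q\leq Cu^{3/2}$, an isoperimetric inequality turns
Proposition~\ref{P:comp} into a differential inequality for $p$.

\subsection{Discussion and open problems}\label{S:disc}

Gent and Walsh \cite{GW99} observed experimentally that random quantified
formulas have a phase transition like that of random $k$-SAT, provided that
trivially false instances are avoided. Chen and Interian \cite{CI05} studied
their model experimentally and proved that the transition takes place at a linear
number of clauses. Rigorous sharp thresholds have been obtained for two special
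families, both with prefix $\forall\exists$. Creignou, Daud\'e and Egly
\cite{CDE07} treated parity constraints. Creignou, Daud\'e, Egly and Rossignol
\cite{CDER09} located the threshold for clauses with one universal and two
existential literals, using the structure of 2-SAT. For three or more existential
literals we know of no earlier proof of sharpness, even for the prefix
$\forall\exists$ with linearly many universal variables.

Without universal variables much more is known. Friedgut \cite{Fri99} proved that
random $k$-SAT has a sharp threshold, and Wilson \cite{Wil02} showed that its
window has width at least of order $\sqrt n$. In 2026, Carenini \cite{Car26}
obtained the upper bound $O(n^{1/2+1/k})$, and two preprints of OpenAI
\cite{Ope26a,Ope26b} showed that the variance of $T$ is of order $n$ for all
$k\geq3$. See \cite{Gam26} for an exposition of the related proof that the
critical density converges. Theorem~\ref{T:var} contains the variance result as
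the case of an empty tail, with a different proof.

The plan of comparing the effect of short clauses with that of full clauses goes
back to \cite{Fri99}, and a quantitative form of it is central to
\cite{Ope26a,Ope26b}. There the comparison is made for a fixed set of solutions,
which the example in Subsection~\ref{S:fatal} rules out for us. Replacing one
variable by another is an old device in the analysis of Boolean formulas; the new
point is its use to prove Proposition~\ref{P:comp}. The step from there to a
sharp threshold follows Margulis \cite{Mar74}, Talagrand \cite{Tal93}, and
Tillich and Z\'emor \cite{TZ00}. Proposition~\ref{P:atom} is based on Wilson's
idea \cite{Wil02} that the number of irrelevant clauses fluctuates.

The main question left open is whether $\E[T]/n$ converges for natural sequences
of prefixes. For the Chen--Interian model with two blocks, Amendola, Ricca and
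Truszczy\'nski \cite{ART20} ask whether the lower and upper critical densities
coincide. When $k\geq3$, Theorem~\ref{T:sharp} identifies these densities, up to
normalisation, as the lower and upper limits of $\E[T]/n$. It would also be
interesting to extend Theorem~\ref{T:var} to several classes, and to treat
general prefixes when some or all clauses have only two existential literals.

\section{Proofs}\label{S:proofs}

We view a formula as a finite multiset of clauses. Then $\Phi_t$ is a Poisson
process with intensity $t\nu$ on the finite set of possible clauses. We use two
standard tools. The Mecke equation \cite[Thm~4.1]{LP17} says that a Poisson
process $\eta$ with intensity $\lambda$ satisfies
$\E\sum_{y\in\eta}\psi(y,\eta-\delta_y)=\int\E[\psi(y,\eta)]\lambda(\di y)$ for
$\psi\geq0$. The bounded differences inequality \cite{McD89} says that a function
$f$ of $m$ independent variables, each of which can change it by at most $a$,
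satisfies $\P[f>\E f+x]\leq e^{-2x^2/(ma^2)}$; moreover $\Var(f)\leq ma^2$.

For $v\in X$, let $\Ga_v$ be the set of clauses that contain $v$, and let
$D_v(F)$ be the number of clauses of $F$ in $\Ga_v$. One has $\nu(\Ga_v)\leq k/n$.
Given the contents of some slots of a random clause, any other slot holds a
specified variable with probability at most $2/n$, and a specified literal with
probability at most $1/n$. Put $d:=k\La$. For $t\leq\La n$ and distinct
$v,w,w'\in X$, it follows that
\begin{equation}\label{mass}
t\nu(\Ga_v)\leq d,\qquad
t\nu(\Ga_v\cap\Ga_w)\leq d\,\frac{2k}{n},\qquad
t\nu(\Ga_v\cap\Ga_w\cap\Ga_{w'})\leq d\Big(\frac{2k}{n}\Big)^2.
\end{equation}
In Subsections \ref{S:iso}--\ref{S:ident} we fix $0<t\leq\La n$ and write
$\Phi:=\Phi_t$.

\subsection{An isoperimetric inequality}\label{S:iso}

We begin with a Poisson version of the Margulis--Talagrand inequality. Its proof
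combines the covariance identity of \cite[Chapter~20]{LP17} with the semigroup
argument of \cite{Led94}. We include it since it is short.

\begin{lemma}[Isoperimetry]\label{L:iso}
One has $p(t)\big(1-p(t)\big)\leq\sqrt t\;\E\big[\sqrt{q(\Phi)}\big]$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of the true formulas, and let
$\nabla_\ga f(F):=f(F\wedge\ga)-f(F)$. Then
$\int(\nabla_\ga f(F))^2\nu(\di\ga)=q(F)$. For $0\leq\rho\leq1$, let
$\zeta,\xi,\xi'$ be independent Poisson processes, the first with intensity
$\rho t\nu$ and the others with intensity $\lambda:=(1-\rho)t\nu$. Set
\[
\phi(\rho):=\E\big[f(\zeta+\xi)f(\zeta+\xi')\big],\qquad
g(\ga):=\E\big[\nabla_\ga f(\zeta+\xi')\,\big|\,\zeta\big].
\]
Then $\phi(1)-\phi(0)=p(t)(1-p(t))$. Differentiating with respect to the three
intensities gives
\begin{equation}\label{phi}
\phi'(\rho)=t\int\E\big[\nabla_\ga f(\zeta+\xi)\,\nabla_\ga f(\zeta+\xi')\big]
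\nu(\di\ga)
=t\,\E\int\nabla_\ga f(\zeta+\xi)\,g(\ga)\,\nu(\di\ga).
\end{equation}
Condition on $\zeta$. By the Mecke equation, the variance of
$\sum_{\ga\in\xi'}g(\ga)$ and its covariance with $f(\zeta+\xi')$ both equal
$\int g^2\di\lambda$. Since the variance of an indicator is at most $1/4$, the
Cauchy--Schwarz inequality yields $\int g^2\di\lambda\leq1/4$. Applying
Cauchy--Schwarz once more in (\ref{phi}), we obtain
\[
\phi'(\rho)\leq\frac{\sqrt t}{2\sqrt{1-\rho}}\,\E\big[\sqrt{q(\Phi)}\big].
\]
Now integrate over $\rho$.
\end{proof}

For $v\in X$, put
$q_v(F):=n\,\nu(\{\ga\in\Ga_v:\ga\text{ is fatal for }F\})$.

\begin{lemma}[Fatal clauses consist of fatal literals]\label{L:shadow}
For each formula,
\[
q\leq Cu^3,\qquad q_v\leq Cu^2\quad(v\in X),\qquad
\frac1n\sum_{v\in X}q_v=kq.
\]
\end{lemma}

\begin{proof}
There are at most $2Lnu$ fatal literals on $X$. So each slot holds one of them
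with conditional probability at most $2Lu$. In a fatal clause all slots do, which
gives $q\leq(2Lu)^k$ and $q_v\leq k(2Lu)^{k-1}$. Now use $u\leq1$ and $k\geq3$.
The last identity holds since each clause contains exactly $k$ variables from
$X$.
\end{proof}

\subsection{Exploration trees}\label{S:tree}

Here we decide which variables Eve will identify. If there is only one class,
then only rule~(a) below is used. With several classes more care is needed,
because identifying variables from different classes creates clauses that do not
occur in our model.

Let $K\geq1$ be an integer, to be fixed in Lemma~\ref{L:shape}, and let $x\in X$.
To \emph{expose} a variable means to list the clauses that contain it, in order
of arrival. We first expose $x$ and declare all clauses in its list \emph{open}.
Open clauses are then treated one by one, oldest first. Let $\ga$ be an open
clause that was listed when $v$ was exposed. Since $k\geq3$, we can take the
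first two slots of $\ga$ that are not occupied by $v$. Call their literals
$\alpha$ and $\beta$, in such a way that the variable of $\alpha$ is played
first.
\begin{itemize}
\item[(a)] If the variables of $\alpha$ and $\beta$ lie in the same class, then
they form a \emph{group}.
\item[(b)] Otherwise, we expose the variable of $\beta$, leaving $\ga$ itself off
the list. Let $\ga'_1,\ldots,\ga'_s$ be the list. For $j\leq s\wedge K$, let
$\beta_j$ be the literal of $\ga'_j$ on the exposed variable, and let $\alpha_j$
be the literal of $\ga'_j$ in the slot that $\alpha$ occupies in $\ga$. The
variables of $\alpha,\alpha_1,\ldots,\alpha_{s\wedge K}$ form a \emph{group}. The
clauses $\ga'_j$ with $j>K$ are declared open.
\end{itemize}

A \emph{tree} $\tau$ rooted at $x$ is a possible record of a run of this
procedure that terminates, where the list of an exposed variable $v$ may be any
finite sequence in $\Ga_v$. We call $\tau$ \emph{proper} if in each listed
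clause, all slot variables apart from the one being exposed are new, i.e., differ
from $x$ and from the variables of the clauses listed earlier.

The \emph{shape} $\sigma$ of $\tau$ records the length of each list and which
rule is applied to each open clause. We write $|\tau|=|\sigma|$ for one plus the
number of listed clauses, and $\sigma!$ for the product of the factorials of the
lengths of the lists. A tree has at most $|\tau|$ exposed variables, at most
$|\tau|$ groups, and at most $2|\tau|$ group variables. In a proper tree, the
groups are disjoint and contain no exposed variables. Each group $g$ lies in a
single class, and its size $|g|\leq K+1$ is determined by the shape. The member
of $g$ that is played first is its \emph{hub} $v_g$. The \emph{weight} of $\tau$
is
\[
w(\tau):=\frac1{\sigma!}\prod_{\ga\text{ listed in }\tau}t\nu(\{\ga\}).
\]

For proper $\tau$, let $U_\tau$ be the set of all clauses that contain an exposed
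variable. Let $E_\tau$ be the event that the clauses of $\Phi$ in $U_\tau$ are
exactly those of $\tau$, and that each list is in order of arrival. On $E_\tau$,
the procedure applied to $\Phi$ produces $\tau$. So for a fixed root the events
$E_\tau$ are disjoint. Also
\begin{equation}\label{Etau}
\P[E_\tau]=e^{-t\nu(U_\tau)}w(\tau)\leq w(\tau).
\end{equation}

\begin{lemma}[Sums over trees]\label{L:sum}
Fix a root and a shape $\sigma$. The total weight of the trees of shape $\sigma$
is at most $d^{|\sigma|}/\sigma!$. Moreover, if a function
$\varphi_g:X\to[0,\infty)$ is given for each group $g$ of $\sigma$, then
\begin{equation}\label{sum}
\sum_{\substack{\tau\text{ proper}\\\text{of shape }\sigma}}
w(\tau)\prod_g\varphi_g(v_g)
\leq\frac{(16dk^2L^2)^{|\sigma|}}{\sigma!}
\prod_g\Big(\frac1n\sum_{v\in X}\varphi_g(v)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We sum over the listed clauses one at a time, starting with the last. By
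(\ref{mass}), each sum contributes a factor of at most $d$, whatever the earlier
clauses are. This proves the first claim.

For the second, first prescribe the values of all group variables, and let
$r\leq2|\sigma|$ be their number. Each of them is introduced by exactly one listed
clause, and no clause introduces more than two. By (\ref{mass}), the same
summation now gives at most $d^{|\sigma|}(2k/n)^r/\sigma!$. Next bound
$\varphi_g(v_g)$ by $\sum_{v\in g}\varphi_g(v)$ and sum over the values of the
group variables. A group $g$ then contributes at most
\[
\Big(\frac{2k}{n}\Big)^{|g|}|g|\,(Ln)^{|g|-1}\sum_{v\in X}\varphi_g(v)
\leq(4kL)^{|g|}\,\frac1n\sum_{v\in X}\varphi_g(v),
\]
and (\ref{sum}) follows.
\end{proof}

We define two constants, neither of which depends on $K$:
\[
B:=4Le^{3d},\qquad A:=32\,d\,e^{3d}k^2L^2B^2.
\]

\begin{lemma}[Sums over shapes]\label{L:shape}
One can choose $K$, depending only on $h$ and $L$, such that
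$\sum_\sigma A^{|\sigma|}/\sigma!\leq C$ and such that a Poisson variable $S$
with mean $d$ satisfies $\E[(S-K)^+]<1$.
\end{lemma}

\begin{proof}
Put $y:=2+e^A$. By dominated convergence, for all large $K$,
\[
1+\sum_{s=0}^\infty\frac{A^s}{s!}\,y^{(s-K)^+}\leq y.
\]
Consider the possible shapes of the part of a tree that descends from one open
clause. Give each of them a factor $A^s/s!$ for each list of length $s$. By
induction on the maximal depth, their sum is at most $y$; the term $1$ above
accounts for rule~(a). Summing over the length of the list of the root, we get
$\sum_\sigma A^{|\sigma|}/\sigma!\leq Ae^{Ay}$. The condition on $S$ also holds
for large $K$.
\end{proof}

From now on $K$ is fixed in this way. Since $A\geq2d$, Lemmas \ref{L:sum} and
\ref{L:shape} imply
\begin{equation}\label{moment}
\sum_\tau w(\tau)|\tau|^4\leq C.
\end{equation}
We call $x\in X$ \emph{good} if $E_\tau$ occurs for a proper tree $\tau$ rooted at
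$x$ with $|\tau|\leq\sqrt n$, and no clause of $\Phi$ outside $U_\tau$ contains
two group variables of $\tau$. Otherwise $x$ is \emph{bad}. Let $b$ be the
fraction of variables in $X$ that are bad.

\begin{lemma}[Bad variables]\label{L:bad}
One has $\E[b^{3/2}]\leq C\eps_n$.
\end{lemma}

\begin{proof}
Fix $x$. Let $\Q$ be the law of the procedure in which each exposed variable $v$
receives a fresh list, namely an independent Poisson sample with intensity $t\nu$
on $\Ga_v$, in random order. The open clauses are dominated by a branching
process with offspring $(S-K)^+$, so the procedure terminates a.s. We have
\[
\Q(\tau)=w(\tau)\prod_{v\text{ exposed}}e^{-t\nu(\Ga_v)}.
\]
Hence $\Q(\tau)\leq w(\tau)$, and $\Q(\tau)\leq\P[E_\tau]$ for proper $\tau$ by
(\ref{Etau}). Generate each list by first drawing its length and then its
clauses, one by one. Given that an $i$-th clause is drawn, and given the past, it
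violates properness with probability at most $2k^2i/n$. Therefore, by
(\ref{moment}),
\[
\P[\text{no }E_\tau\text{ occurs}]\leq\Q[\tau\text{ is not proper}]
\leq\frac{2k^2}{n}\sum_\tau\Q(\tau)|\tau|^2\leq\frac Cn.
\]
Given $E_\tau$, the clauses outside $U_\tau$ still form a Poisson process. By
(\ref{mass}), one of them contains two group variables with probability at most
$C|\tau|^2/n$. Using (\ref{moment}) for this term and for the trees with
$|\tau|>\sqrt n$, we find that $x$ is bad with probability at most $C/n$. So
$\E[b^{3/2}]\leq\E[b]\leq C/n$.

Now suppose that there is only one class. A set of $j\in\{2,3\}$ clauses of
$\Phi$ is a \emph{cycle} if it can be ordered cyclically so that the $j$
consecutive pairs share $j$ distinct variables of $X$, one for each pair. Let $Z$
be the number of cycles. Only rule~(a) is used, so a bad variable $x$ either
satisfies $D_x(\Phi)+1>\sqrt n$ or occurs in a clause of a cycle. Consequently,
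\[
\E[b^2]\leq Cn^{-2}\big(\E[Z^2]+1\big).
\]
A cycle with $j$ clauses contains at most $(k-1)j$ variables of $X$. The same is
true for a union of two cycles with $j\leq6$ clauses in total. Indeed, if the
cycles have a clause in common, then the remaining clauses of the second can be
added one by one so that each meets an earlier clause. The expected number of
sets of $j\leq6$ clauses with at most $(k-1)j$ variables of $X$ is at most
\[
C(Ln)^{(k-1)j}\big(t\,n^{-k}\big)^j\leq C.
\]
Each such set is the union of two cycles in boundedly many ways. Hence
$\E[Z^2]\leq C$ and $\E[b^{3/2}]\leq\E[b^2]^{3/4}\leq Cn^{-3/2}$.
\end{proof}

\subsection{Identification of variables}\label{S:ident}

Our aim in this subsection is Proposition~\ref{P:comp}. Identifying variables
raises degrees, so we need some control on these first. Define $\Delta$ by
$(2K+2)^{(K+1)\Delta}=\sqrt n$. Let $\Gi$ be the set of formulas $F$ such that
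\begin{equation}\label{Gi}
\frac1n\sum_{v\in X}j^{D_v(F)}\leq B^j\qquad(j=1,\ldots,2K+2).
\end{equation}
Let $\Gi_0$ be the set of formulas that satisfy (\ref{Gi}) with $B^j/2$ in place
of $B^j$ and in addition have $D_v\leq\Delta$ for all $v\in X$. Both sets are
closed under deleting clauses.

\begin{lemma}[Typical degrees]\label{L:deg}
One has $\P[\Phi\notin\Gi_0]\leq Cn^{-2}$.
\end{lemma}

\begin{proof}
Each $D_v(\Phi)$ is Poisson with mean at most $d$, and $\Delta$ is of order
$\log n$. So the probability that some degree exceeds $\Delta$ decays faster than
any power of $n$. Let $m:=\lceil2\La n\rceil$. Outside an event of probability
$e^{-cn}$, the formula $\Phi$ is contained in $F_m$. The degrees in $F_m$ are
binomial with mean at most $3d$, so
\[
\sum_{v\in X}j^{D_v(F_m)\wedge\Delta}
\]
has mean at most $Lne^{3d(j-1)}$. Changing one clause changes this sum by at most
$kn^{1/4}$. It therefore exceeds its mean by $n$ with probability at most
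$e^{-c\sqrt n}$. Finally, $Le^{3d(j-1)}+1\leq B^j/2$.
\end{proof}

Fix a proper tree $\tau$ rooted at $x$. For each open clause, impose the relation
$\beta=\neg\alpha$, and under rule~(b) also the relations $\alpha_j=\neg\beta_j$
$(j\leq s\wedge K)$. Any assignment that obeys these relations satisfies all
listed clauses. Since $\tau$ is proper, the relations are consistent. They say
precisely that each group variable, and each exposed variable other than $x$, is
equal to a specified literal on the corresponding hub. By the choice of $\alpha$
and $\beta$, this hub is played no later than the variable in question.

Let $\Ai$ be the set of clauses that contain no exposed variable and at most one
group variable. We split the clauses of $\Phi$ in $\Ai$ into two parts. Those
that contain no group variable other than a hub form the formula $R$. In each of
the others, we replace the group variable by the literal on its hub to which it
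is equal. The resulting clauses form the formula $M$.

\begin{lemma}[Eve can copy her moves]\label{L:copy}
Let $\ell$ be a literal on $x$. Suppose that $E_\tau$ occurs, $x$ is good,
$\Phi\in\Gi_0$, and $\ell$ is fatal for $\Phi$. Then
\begin{equation}\label{event}
R\text{ is true},\qquad R\wedge M\text{ is false},\qquad R\wedge M\in\Gi.
\end{equation}
\end{lemma}

\begin{proof}
The formula $R$ is true since it is part of $\Phi$. Suppose that Eve has a winning
strategy for $R\wedge M$. This formula contains no exposed variables and no group
variables other than hubs, so she may change her moves on those variables freely.
Let her make $\ell$ true and play the others according to the relations above.
This is admissible, since she only copies or negates earlier moves of her own.
The new strategy satisfies $\ell$, the listed clauses, the clauses of $R$, and
the clauses from which $M$ was obtained. As $x$ is good, $\Phi$ has no other
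clauses. This contradicts the fatality of $\ell$.

In passing from $\Phi$ to $R\wedge M$, only the degrees of hubs can increase.
There are at most $\sqrt n$ hubs, and their new degrees are at most
$(K+1)\Delta$. So the left-hand side of (\ref{Gi}) increases by at most
$1\leq B^j/2$.
\end{proof}

\begin{lemma}[Change of measure]\label{L:change}
The event (\ref{event}) is independent of $E_\tau$, and its probability is at
most
\[
\La e^{3d|\tau|}\sum_g|g|\;
\E\Big[1_\Gi(\Phi)\,q_{v_g}(\Phi)\prod_{g'}|g'|^{D_{v_{g'}}(\Phi)}\Big],
\]
where $g$ and $g'$ range over the groups of $\tau$.
\end{lemma}

\begin{proof}
Independence holds since $\Ai$ is disjoint from $U_\tau$. Let
$\Ai_g:=\Ai\cap\Ga_{v_g}$; these sets are disjoint. If $v\in g$ is not the hub,
then $v$ and $v_g$ lie in the same class. So the replacement of $v$ is a
$\nu$-preserving bijection from $\Ai\cap\Ga_v$ to $\Ai_g$. It follows that $M$ is
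a Poisson process, independent of $R$, with intensity $(|g|-1)t\nu$ on each
$\Ai_g$.

Give the clauses of $M$ independent uniform marks in $[0,1]$. Let $R_\theta$
consist of $R$ and the clauses of $M$ with a mark less than $\theta$. On the
event (\ref{event}), there is a clause of $M$, with mark $\theta$ say, that is
fatal for $R_\theta$, and $R_\theta\in\Gi$. By the Mecke equation and
$t\leq\La n$, the probability of (\ref{event}) is at most
\[
\La\sum_g|g|\int_0^1\E\big[1_\Gi(R_\theta)\,q_{v_g}(R_\theta)\big]\di\theta.
\]

The formula $R_\theta$ is a Poisson process with intensity $t\varrho\nu$, where
$\varrho=1+\theta(|g|-1)\leq|g|$ on $\Ai_g$, where $\varrho=1$ on the clauses
without exposed or group variables, and where $\varrho=0$ elsewhere. There are at
most $3|\tau|$ exposed or group variables, so $t\nu(\{\varrho=0\})\leq3d|\tau|$.
The density of the law of $R_\theta$ with respect to that of $\Phi$, evaluated at
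$F$, is therefore
\[
\exp\Big(t\int(1-\varrho)\di\nu\Big)\prod_{\ga\in F}\varrho(\ga)
\leq e^{3d|\tau|}\prod_{g'}|g'|^{D_{v_{g'}}(F)}.
\]
Inserting this bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:comp}]
Let $\ell$ be a literal on $x\in X$. By Lemma~\ref{L:copy}, the probability that
$x$ is good, $\Phi\in\Gi_0$ and $\ell$ is fatal is at most the sum, over all
proper trees $\tau$ rooted at $x$, of $w(\tau)$ times the bound in
Lemma~\ref{L:change}.

We fix the shape $\sigma$ and the group $g$, move the sum over $\tau$ inside the
expectation, and apply (\ref{sum}) with
\[
\varphi_g(v):=(K+1)^{D_v(\Phi)}q_v(\Phi),\qquad
\varphi_{g'}(v):=|g'|^{D_v(\Phi)}\quad(g'\neq g).
\]
On the event $\Phi\in\Gi$, the groups $g'\neq g$ together contribute at most
$B^{2|\sigma|}$, by (\ref{Gi}). Also $\sum_g|g|\leq2|\sigma|\leq2^{|\sigma|}$. By
the definition of $A$, our probability is thus at most
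\[
\La\Big(\sum_\sigma\frac{A^{|\sigma|}}{\sigma!}\Big)\,
\E\Big[1_\Gi(\Phi)\,\frac1n\sum_{v\in X}(K+1)^{D_v(\Phi)}q_v(\Phi)\Big].
\]
The sum over shapes is bounded by Lemma~\ref{L:shape}.

Let $D\geq1$ be an integer. If $D_v>D$, then
$(K+1)^{D_v}\leq2^{-D}(2K+2)^{D_v}$. Lemma~\ref{L:shadow} and (\ref{Gi}) therefore
show that on $\Gi$,
\[
\frac1n\sum_{v\in X}(K+1)^{D_v}q_v\leq k(K+1)^Dq+C2^{-D}u^2.
\]
Let $\tilde u$ be the fraction of literals on $X$ that are fatal for $\Phi$ and
have a good variable. Averaging over $\ell$, we conclude that
\begin{equation}\label{absorb}
\E\big[\tilde u\,1_{\Gi_0}(\Phi)\big]
\leq C(K+1)^D\,\E\big[q(\Phi)\big]+C2^{-D}\,\E\big[u(\Phi)^2\big],
\end{equation}
where $C$ does not depend on $D$.

Now $u(\Phi)\leq\tilde u+b$ and $\tilde u\leq1$, so
$u(\Phi)^{3/2}\leq2\tilde u+2b^{3/2}$. By Lemmas \ref{L:bad} and \ref{L:deg},
\[
\E\big[u(\Phi)^{3/2}\big]\leq2\,\E\big[\tilde u\,1_{\Gi_0}(\Phi)\big]+C\eps_n.
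\]
Insert (\ref{absorb}), use $u^2\leq u^{3/2}$, and choose the constant $D$ so
large that $2C2^{-D}\leq1/2$. The last term of (\ref{absorb}) can then be moved to
the left-hand side, which proves the proposition.
\end{proof}

\subsection{Elementary bounds}\label{S:elem}

We next locate $T$ up to a constant factor and prove Proposition~\ref{P:atom}.

\begin{lemma}[The threshold is linear]\label{L:crude}
For all $m,t\geq0$,
\begin{equation}\label{upper}
\P[T>m]\leq\exp(Ln-2^{-h}m)\quad\text{and}\quad p(t)\leq\exp(Ln-2^{-h}t).
\end{equation}
If $m\leq n/(16e^2L)$, then $\P[T\leq m]\leq2/n$.
\end{lemma}

\begin{proof}
Fix the values of all universal variables. A true formula is then satisfied by
one of at most $2^{Ln}$ assignments. Each assignment violates a random clause with
probability at least $2^{-h}$. This gives (\ref{upper}).

If the clauses of $F_m$ can be matched to distinct slot variables, then Eve wins
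by using each of these variables to satisfy its clause. Otherwise, by Hall's
theorem, there are $j\leq m$ clauses whose slot variables all lie in a set of size
$j$. For given $j$, this has probability at most
\[
\binom mj\binom{Ln}j\Big(\frac{2j}n\Big)^{3j}
\leq\Big(\frac{8e^2Lmj}{n^2}\Big)^j\leq2^{-j}\,\frac jn.
\]
Summing over $j$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:atom}]
By Lemma~\ref{L:crude}, it suffices to bound $\P[T=m+1]$ for $cn\leq m\leq\La n$.
Call a clause of a formula \emph{isolated} if its slot variables occur in no other
clause. Adding such a clause does not change the truth value, since Eve can
satisfy it with a variable that she does not need elsewhere. Let $J$ be the
number of isolated clauses of $F_{m+1}$, and let
\[
I:=(m+1)\,\P\big[\ga_{m+1}\text{ is isolated in }F_{m+1}\,\big|\,F_m\big].
\]
By exchangeability of the clauses,
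\[
\E[J\,1_{\{T>m+1\}}]=\E[I\,1_{\{T>m\}}]\quad\text{and}\quad
\mu:=\E[J]=\E[I]\geq(m+1)\Big(1-\frac{k^2}n\Big)^m\geq cn.
\]
Changing one clause changes $J$ by at most $2k+2$ and $I$ by at most
$2k^2(m+1)/n$. So both have variance at most $Cn$, and
\[
\mu\,\P[T=m+1]=\E\big[(\mu-I)1_{\{T>m\}}\big]+\E\big[(J-\mu)1_{\{T>m+1\}}\big]
\leq C\sqrt n.
\]
Dividing by $\mu$ gives the claim.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{T:sharp} and \ref{T:var}]
The bounds on $\E[T]$ follow from Lemma~\ref{L:crude}. Combining
Lemma~\ref{L:iso}, Lemma~\ref{L:shadow}, Proposition~\ref{P:comp} and
(\ref{russo}), we find that for $0<t\leq\La n$,
\[
p(t)\big(1-p(t)\big)\leq C\sqrt n\,\E\big[u(\Phi_t)^{3/2}\big]
\leq C\sqrt n\,\big(-p'(t)+\eps_n\big).
\]
Equivalently, with $\delta_n:=C\sqrt n\,\eps_n$,
\begin{equation}\label{ode}
-p'(t)\geq\frac c{\sqrt n}\Big(p(t)\big(1-p(t)\big)-\delta_n\Big).
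\end{equation}
Since $p(0)=1$ and $p(\La n)\leq e^{-n}$, there is a $t_\ast<\La n$ with
$p(t_\ast)=1/2$. On $[t_\ast,\La n]$ one has $p(1-p)\geq p/2$, so (\ref{ode}) and
Gronwall's inequality give
\[
p(t)\leq\tfrac12e^{-c(t-t_\ast)/\sqrt n}+2\delta_n.
\]
The same argument, run backwards from $t_\ast$, gives the corresponding bound for
$1-p(t)$ on $[0,t_\ast]$.

Let $\tilde T:=\inf\{t:\Phi_t\text{ is false}\}$, so that $p(t)=\P[\tilde T>t]$.
Using (\ref{upper}) for $t>\La n$, we obtain
\begin{equation}\label{poistail}
\P\big[|\tilde T-t_\ast|>x\sqrt n\big]\leq e^{-cx}+C\delta_n\qquad(x\geq0).
\end{equation}
We integrate this bound over deviations up to $\La n$, and (\ref{upper}) over
larger deviations. The result is
\begin{equation}\label{poismom}
\E|\tilde T-t_\ast|\leq C(\sqrt n+n\delta_n),\qquad
\E\big[(\tilde T-t_\ast)^2\big]\leq C(n+n^2\delta_n).
\end{equation}
In all cases $\delta_n\leq C/\sqrt n$, so the first expression is at most
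$C\sqrt n$. If there is only one class, then $\delta_n\leq C/n$, and the second is
at most $Cn$.

It remains to return from $\tilde T$ to $T$. Given $T$, the time $\tilde T$ is a
sum of $T$ independent exponential variables with mean one. In particular
$\E[\tilde T\,|\,T]=T$. By Jensen's inequality, (\ref{poismom}) holds with $T$ in
place of $\tilde T$. This gives $|\E[T]-t_\ast|\leq C\sqrt n$, the bound on
$\E|T-\E[T]|$, and the upper bound in Theorem~\ref{T:var}.

By the central limit theorem, the conditional probabilities of $\tilde T\geq T$
and of $\tilde T\leq T$ given $T$ are bounded below by a positive absolute
constant. Hence (\ref{poistail}) also holds for $T$, up to a constant factor.
Together with $|\E[T]-t_\ast|\leq C\sqrt n$, this proves (\ref{tail}).

Finally, Proposition~\ref{P:atom} shows that
$\P[|T-\E[T]|\leq c\sqrt n]\leq1/2$ if $c$ is small enough. This implies the lower
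bound in Theorem~\ref{T:var}.
\end{proof}

\begin{thebibliography}{CDER09}

\bibitem[ART20]{ART20}
G.~Amendola, F.~Ricca, and M.~Truszczy\'nski.
New models for generating hard random Boolean formulas and disjunctive logic
programs. \emph{Artificial Intelligence} 279 (2020). arXiv:1802.03828.

\bibitem[BB+01]{BB+01}
B.~Bollob\'as, C.~Borgs, J.T.~Chayes, J.H.~Kim, and D.B.~Wilson.
The scaling window of the 2-SAT transition.
\emph{Random Structures Algorithms} 18 (2001), 201--256.

\bibitem[Car26]{Car26}
G.~Carenini.
Preprint on a polynomial scaling window for random $k$-SAT, 2026.

\bibitem[CDE07]{CDE07}
N.~Creignou, H.~Daud\'e, and U.~Egly.
Phase transition for random quantified XOR-formulas.
\emph{J.\ Artificial Intelligence Res.} 29 (2007), 1--18.

\bibitem[CDER09]{CDER09}
N.~Creignou, H.~Daud\'e, U.~Egly, and R.~Rossignol.
The threshold for random (1,2)-QSAT. arXiv:0907.0937, 2009.

\bibitem[CI05]{CI05}
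H.~Chen and Y.~Interian.
A model for generating random quantified Boolean formulas.
In \emph{Proceedings of IJCAI}, 2005.

\bibitem[Fri99]{Fri99}
E.~Friedgut.
Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix
by J.~Bourgain. \emph{J.\ Amer.\ Math.\ Soc.} 12 (1999), 1017--1054.

\bibitem[Gam26]{Gam26}
D.~Gamarnik.
The satisfiability conjecture for random $k$-SAT formulas. Human-friendly
exposition of the recent OpenAI resolution. arXiv:2611.10139, 2026.

\bibitem[GW99]{GW99}
I.P.~Gent and T.~Walsh.
Beyond NP: the QSAT phase transition. In \emph{Proceedings of AAAI}, 1999.

\bibitem[Led94]{Led94}
M.~Ledoux.
A simple analytic proof of an inequality by P.~Buser.
\emph{Proc.\ Amer.\ Math.\ Soc.} 121 (1994), 951--959.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process.} Cambridge University Press, 2017.

\bibitem[Mar74]{Mar74}
G.A.~Margulis.
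Probabilistic characteristics of graphs with large connectivity.
\emph{Problemy Peredachi Informatsii} 10 (1974), 101--108.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences. In \emph{Surveys in Combinatorics},
Cambridge University Press, 1989, 148--188.

\bibitem[Ope26a]{Ope26a}
OpenAI. Variance of the random $k$-SAT hitting time.
Preprint, github.com/openai/math, 2026.

\bibitem[Ope26b]{Ope26b}
OpenAI. Linear variance of the random 3-SAT hitting time.
Preprint, github.com/openai/math, 2026.

\bibitem[Tal93]{Tal93}
M.~Talagrand.
Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and
Margulis' graph connectivity theorem.
\emph{Geom.\ Funct.\ Anal.} 3 (1993), 295--314.

\bibitem[TZ00]{TZ00}
J.-P.~Tillich and G.~Z\'emor.
Discrete isoperimetric inequalities and the probability of a decoding error.
\emph{Combin.\ Probab.\ Comput.} 9 (2000), 465--479.

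\bibitem[Wil02]{Wil02}
D.B.~Wilson.
On the critical exponents of random $k$-SAT.
\emph{Random Structures Algorithms} 21 (2002), 182--195.

\end{thebibliography}

\end{document}
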